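\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{booktabs}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}
\usepackage{enotez}
\let\footnote=\endnote

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[]{How should we score a season: geometric scoring rules with ties, weights and few races}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scoring rule is unaffected by the removal of an athlete who wins every race, or loses every race, exactly when its scores are geometric. This characterisation assumes that ties are left unbroken, that all races and all athletes are treated alike, and that the season can be arbitrarily long. We remove each of these assumptions. First, we list all tie-breaking procedures compatible with the two independence axioms, and extend the characterisation to races of unequal importance. Second, we impose the axioms only on seasons of exactly $n$ races with at most $M$ athletes, and find the exact range in which the characterisation survives: $M=\infty$, $M\leq3$, $n=1$, and four sporadic pairs $(n,M)$. Finally, we give a product formula for all consistent Archimedean rules that satisfy the axioms, assuming no symmetry between athletes or between categories of races. We show that neutrality and the Archimedean property cannot be given up together.
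\end{abstract}

\maketitle

\section{Introduction}

The organiser of a championship has to turn the results of several races into one table. The usual method is to attach points to positions and add them up. A modest requirement on the points is that the table should not be reshuffled when an athlete who won every race is disqualified, or when an athlete who lost every race withdraws. \citet{KIN24}, and in a slightly different form \citet{FineFine74}, showed that this requirement leaves a single free parameter: the gaps between the scores of successive positions must form a geometric sequence.

Real championships fall outside this theorem in several ways. They break ties, they often award more points at some events than at others, and some give seeded athletes special treatment. Above all they are short. The proof of the theorem uses seasons with arbitrarily many races, while an organiser with seven races in the calendar has no reason to care what the rule would do with a thousand.

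In this paper we find what the two independence axioms imply in each of these situations. In Section~\ref{sec:iterated} we classify the admissible ways of breaking ties. In Section~\ref{sec:new} we allow races of unequal importance, then determine exactly when seasons of one fixed length are enough to force geometric scores, and finally drop the equal treatment of athletes.

\section{Two ranking puzzles}\label{sec:puzzles}

Suppose a championship uses the Borda scores, which are geometric, and breaks ties by the number of podium finishes. In the invented season of Table~\ref{tab:podium}, athletes $a$ and $b$ are level on points, and $a$ is ranked higher thanks to one third place. Now disqualify $w$, who won both races. The two fourth places of $b$ become podium finishes, and $b$ passes $a$. The tie-break has undone the guarantee for which the scores were chosen.

\begin{table}[ht]
\centering
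\caption{Borda with ties broken by podium finishes}\label{tab:podium}
\begin{tabular}{lccc@{\qquad}ccc}
\toprule
&\multicolumn{3}{c}{With $w$}&\multicolumn{3}{c}{Without $w$}\\
Athlete&Positions&Points&Podiums&Positions&Points&Podiums\\
\midrule
$w$&1, 1&8&2&&&\\
$c$&2, 3&5&2&1, 2&5&2\\
$d$&5, 2&3&1&4, 1&3&1\\
$a$&3, 5&2&1&2, 4&2&1\\
$b$&4, 4&2&0&3, 3&2&2\\
\bottomrule
\end{tabular}
\end{table}

The second puzzle goes the other way. A championship of four races awards $17,10,4,0$ points when there are four athletes, $10,4,0$ when there are three, and $4,0$ when there are two. Removing an athlete who always wins changes nobody's points. Removing one of four athletes who always loses replaces the gaps $7,6$ between the remaining positions by $6,4$, and it takes at least five races for two athletes to notice the difference. So this championship is safe from both kinds of removal.

Yet no geometric rule reproduces it, however ties are broken. In both seasons of Table~\ref{tab:short} it ranks $b$ above $a$. In the first season every geometric rule other than Borda strictly prefers $a$, and in the second Borda strictly prefers $a$. We shall see that such examples depend on the number of athletes being bounded as well as the number of races.

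\begin{table}[ht]
\centering
\caption{Two seasons under the scores $17,10,4,0$}\label{tab:short}
\begin{tabular}{lcc@{\qquad}cc}
\toprule
&\multicolumn{2}{c}{First season}&\multicolumn{2}{c}{Second season}\\
Athlete&Positions&Points&Positions&Points\\
\midrule
$a$&1, 3, 3, 3&29&3, 3, 3, 3&16\\
$b$&4, 2, 2, 2&30&1, 4, 4, 4&17\\
\bottomrule
\end{tabular}
\end{table}

\subsection*{What is known}

The starting point is the theorem of \citet{Smith73} and \citet{Young74,Young75}. An anonymous, neutral and electorally consistent ranking rule is a generalised scoring rule, that is, a scoring rule whose ties are broken by further scoring rules. If it is also Archimedean, then one round of scores is enough. \citet{KIN24} add independence of unanimous winners and of unanimous losers to these four axioms, and obtain the geometric scoring rules.\footnote{\citet{KIN24} trace the result to \citet[theorem~4.3]{FineFine74}. Stronger axioms, which remove the athlete at the top or the bottom of the \emph{aggregate} ranking, lead away from scoring rules to the Kemeny rule and to sequential rules; see \citet{Freeman14} and \citet{Lederer26}.} Without the Archimedean property they characterise two individual rules, generalised plurality and generalised antiplurality, with the help of majority axioms. They raise the axiomatisation of weighted, non-anonymous geometric rules as an open question.

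Three results from other fields bear on the problem. \citet[section~4]{Wang22} classifies the total orders on integer Laurent polynomials that are preserved by multiplication by the variable. We shall see that this is the algebra behind tie-breaking when all races are alike and the number of athletes is unbounded. \citet{EMT03} decide when a module of polynomial vectors contains a vector with positive coefficients, and their method is our main tool for unequal races and for short seasons. \citet{GS03} derive additive scores from consistency with no symmetry assumptions, which is where our treatment of non-neutral rules begins.

\section{Iterated geometric scoring rules}\label{sec:iterated}

We begin with the model. It includes categories of races, although we shall not need more than one until the next section.

\begin{definition}
There is a countable set of $M$ potential athletes, $2\leq M\leq\infty$, and a finite set $T$ of \textbf{categories}. A \textbf{race} on a finite set $C$ of $m\geq2$ athletes consists of a category and a strict order on $C$. A \textbf{season} is a non-empty finite multiset of races on the same set $C$. A \textbf{ranking rule} assigns a weak order on $C$ to every season.

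The rule is \textbf{neutral} if it commutes with renaming the athletes. It is \textbf{consistent} if, whenever $a$ is ranked at least as high as $b$ in seasons $P$ and $Q$, the same holds in $P+Q$, and strictly so if it holds strictly in $P$ or in $Q$. It is \textbf{Archimedean} if, whenever $a$ is above $b$ in $P$ and $Q$ is a season on the same athletes, $a$ is above $b$ in $kP+Q$ for all large $k$.
\end{definition}

With one category these are the anonymous ranking rules of \citet{KIN24}, and the neutral consistent ones are the generalised scoring rules.

\begin{definition}
A rule satisfies \textbf{independence of unanimous winners} if an athlete who is first in every race is ranked strictly first, and deleting that athlete does not change the ranking of the rest. \textbf{Independence of unanimous losers} is the same requirement with last in place of first.

A rule that satisfies the two clauses about deletion is \textbf{invariant}. A rule that ranks every one-race season in the order of that race is \textbf{faithful}.
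\end{definition}

A consistent rule satisfies the two independence axioms if and only if it is invariant and faithful.

Call the number of rivals that an athlete beats in a race the athlete's \textbf{height}, so that position $j$ has height $m-j$. Put
\[
G_h(x)=1+x+\dots+x^{h-1},\qquad G_0(x)=0.
\]
The \textbf{geometric scoring rule} with parameter $0<p<\infty$ awards $G_h(p)$ points for height $h$; the case $p=1$ is Borda. As $p\to\infty$ we obtain \textbf{generalised plurality}, which counts first places, then second places, and so on. As $p\to0$ we obtain \textbf{generalised antiplurality}, which prefers fewer last places, then fewer second-to-last places, and so on.

It pays to keep $x$ as a variable. The difference between the totals of two athletes is then a polynomial $f(x)$ with integer coefficients. Adding a unanimous winner leaves $f$ alone, and adding a unanimous loser multiplies it by $x$. The sign of $f(p)$ survives both operations. If $f(p)=0$, so does the sign of $f'(p)$, and so does the sign of $f$ at any other positive number. This suggests the following family.

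\begin{definition}\label{def:iterated}
An \textbf{iterated geometric rule} is given by a finite or infinite list
\[
(p_1,\varepsilon_1),(p_2,\varepsilon_2),\dots,\qquad p_r\in[0,\infty],\quad\varepsilon_r\in\{1,-1\},\quad\varepsilon_1=1,
\]
in which every $p_r$, except possibly the last, is a positive algebraic number. Round $r$ breaks the ties left by the earlier rounds.

If $0<p_r<\infty$, then in round $r$ height $h$ is worth $\varepsilon_rG_h^{(k_r)}(p_r)$. The order $k_r$ of the derivative is the number of $l<r$ for which $p_r$ is a root of the minimal polynomial of $p_l$ over $\QQ$. If $p_r=\infty$ or $p_r=0$, the round applies generalised plurality or generalised antiplurality respectively, with the resulting order reversed if $\varepsilon_r=-1$.
\end{definition}

With $m$ athletes only the first $m-1$ entries of the list matter, so this is a generalised scoring rule. All proofs are in Appendix~\ref{app:proofs}.

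\begin{restatable}{theorem}{iterated}\label{thm:iterated}
Let there be one category, and let $2\leq M\leq\infty$. A ranking rule satisfies neutrality, consistency, and independence of unanimous winners and losers if and only if it is an iterated geometric rule. If $M=\infty$, the list that defines the rule is unique.
\end{restatable}

For example, an organiser who uses Borda and wants a tie-break has the following options for the second round, each in either direction: another geometric rule, generalised plurality, generalised antiplurality, or the sum of squared positions.\footnote{The last option is $p_2=1$, since $G_h'(1)=h(h-1)/2$. For $M=\infty$ and rules that separate every two athletes with different records, Theorem~\ref{thm:iterated} follows from Claim~\ref{claim:margin} and the classification of \citet[section~4]{Wang22}. Our proof uses the same induction on minimal polynomials, and also covers finite $M$ and unbroken ties.} Counting podium finishes is not among them.

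\section{New characterisations}\label{sec:new}

\subsection*{Races of unequal importance}

With several categories, the obvious thing to do is to multiply the geometric scores by a weight that depends on the category. If ties are to be broken by differentiating with respect to the parameter, the weights may depend on the parameter too.

\begin{definition}
A \textbf{stage} consists of a number $0<p<\infty$, an integer $k\geq0$, and a real polynomial $w_t(x)$ for each category $t$. It has rounds $i=0,\dots,k$. In round $i$, height $h$ in a race of category $t$ is worth the $i$th derivative of $w_t(x)G_h(x)$ at $x=p$. A \textbf{compound geometric rule} runs finitely many stages in succession, each round breaking the ties left by the earlier ones.

A rule is a \textbf{limit} of compound geometric rules if on every finite set of seasons it agrees with one of them.
\end{definition}

Limits are needed for the same reason as before: generalised plurality is one.

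\begin{restatable}{theorem}{compound}\label{thm:compound}
For every $T$ and $M$, a ranking rule is neutral, consistent and invariant if and only if it is a limit of compound geometric rules. It satisfies neutrality, consistency, and independence of unanimous winners and losers if and only if it is a limit of faithful compound geometric rules.
\end{restatable}

The Archimedean property removes both the tie-breaks and the limits. This gives the weighted axiomatisation asked for by \citet{KIN24}.

\begin{restatable}{corollary}{weighted}\label{cor:weighted}
A ranking rule satisfies neutrality, consistency, the Archimedean property, and independence of unanimous winners and losers if and only if it awards $w_tG_h(p)$ points for height $h$ in category $t$, for some real weights $w_t>0$ and a single parameter $0<p<\infty$.
\end{restatable}

So a major event may be worth twice as much as a minor one, but its scores may not be more top-heavy.

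\subsection*{Seasons of a fixed length}

A \textbf{calendar} specifies the number of races in each category. An organiser who knows the calendar needs the axioms to hold only for seasons that follow it. This is a much weaker demand, since we can no longer repeat races to approximate the ratio of two gaps. Nevertheless, a large supply of athletes makes up for the shortage of races.

\begin{restatable}{theorem}{calendar}\label{thm:calendar}
Let $M=\infty$ and fix a calendar. A neutral and consistent rule is invariant on the seasons with this calendar if and only if it agrees on these seasons with a limit of compound geometric rules.
\end{restatable}

Each race may be given its own category, so the theorem covers rules in which every race has its own arbitrary scores. Together with Theorem~\ref{thm:compound}, it says that such a rule, if it is invariant for one calendar, can be extended to a rule that is invariant for all calendars.\footnote{There is an analogy with Kokorin's theorem that every partial order on an orderable metabelian group extends to a total order \citep[see][]{KK74}. Our proof does not use that theorem.}

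The second puzzle shows that the assumption $M=\infty$ matters. For one category we can say exactly how much. Call the pair $(n,M)$ \textbf{rigid} if every generalised scoring rule that satisfies independence of unanimous winners and losers on the seasons of exactly $n$ races agrees on these seasons with an iterated geometric rule.

\begin{restatable}{theorem}{exactrange}\label{thm:range}
Let there be one category, $n\geq1$ and $2\leq M\leq\infty$. The pair $(n,M)$ is rigid if and only if
\[
M=\infty,\quad\text{or}\quad M\leq3,\quad\text{or}\quad n=1,\quad\text{or}\quad(n,M)\in\{(2,4),(2,5),(2,6),(3,4)\}.
\]
For every other pair there is a counterexample that is an ordinary scoring rule.
\end{restatable}

Thus either the number of races or the number of athletes may be bounded without harm to the characterisation. If both are bounded, it fails outside the listed cases, no matter how large the bounds are.

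\subsection*{Athletes of unequal standing}

Without neutrality, the points for a position may depend on who took it and on the entire finishing order. There are three natural ways to exploit this freedom. The gap between two neighbouring finishers can depend on their names. Each athlete further down can multiply that gap by a personal parameter. And the whole race can be given a weight, made up of one factor for each pair of athletes.

\begin{definition}
A \textbf{personalised geometric rule} is given by positive numbers $p_a$, $w_t(a,b)$ and $\theta(a,b)$, for all categories $t$ and distinct athletes $a,b$. In a race of category $t$ with finishing order $a_1,\dots,a_m$, athlete $a_m$ receives no points, and $a_j$ receives
\begin{equation}\label{eq:personal}
w_t(a_j,a_{j+1})\prod_{l=j+2}^{m}p_{a_l}\prod_{1\leq i<k\leq m}\theta(a_i,a_k)
\end{equation}
points more than $a_{j+1}$. Athletes are ranked by their totals.
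\end{definition}

Taking $w_t=\theta=1$ and $p_a=p$ gives back the geometric rule. Although a general rule for $m$ athletes has $|T|\,m!\,(m-1)$ gaps to choose, the axioms leave only the $O(|T|m^2)$ parameters above.

\begin{restatable}{theorem}{personal}\label{thm:personal}
For every $T$ and $M$, a ranking rule satisfies consistency, the Archimedean property, and independence of unanimous winners and losers if and only if it is a personalised geometric rule.
\end{restatable}

We have now dispensed with the Archimedean property and with neutrality, one at a time, and it is natural to hope for a formula that needs neither. The next result shows that the remaining axioms have too many solutions for that. Fix four athletes $a,b,c,d$. For a list $X$ of distinct other athletes, let $P_X$ be the season with the two finishing orders $abXcd$ and $baXdc$. A neutral consistent rule ties $a$ and $b$ in every $P_X$. Under \eqref{eq:personal} their comparison does not depend on $X$. Without both assumptions it can depend on $X$ in any way at all.

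\begin{restatable}{proposition}{wild}\label{prop:wild}
Let there be one category and $M\geq5$. For every function $\chi$ from the lists $X$ to $\{a,b\}$, there is a consistent rule that satisfies independence of unanimous winners and losers and ranks $\chi(X)$ first in $P_X$, for every $X$.
\end{restatable}

\section{Conclusion}

The characterisation of geometric scoring rules rests on consistency and the two independence axioms, together with several auxiliary assumptions. We have determined what happens when these are removed:
\begin{itemize}
\item Without the Archimedean property, the rules are geometric rules with ties broken by other geometric rules and their derivatives (Theorem~\ref{thm:iterated}). With unequal races, they are the limits of weighted rules of this kind (Theorem~\ref{thm:compound}).
\item Without long seasons, the conclusion is the same as long as the number of athletes is unbounded (Theorem~\ref{thm:calendar}). For races of equal importance, Theorem~\ref{thm:range} gives all pairs $(n,M)$ for which it holds.
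\item Without neutrality, the gaps obey a product formula (Theorem~\ref{thm:personal}), provided the Archimedean property is kept (Proposition~\ref{prop:wild}).
\end{itemize}

\subsection*{Future directions}

Theorem~\ref{thm:compound} describes its class as a closure, and we have not found a unique normal form for several categories as we did for one. We also do not know the analogue of Theorem~\ref{thm:range} for a calendar with several categories. Finally, for a pair $(n,M)$ that is not rigid we have shown that non-geometric rules exist, but we have not described them all. It would be useful to know how far from geometric they can be for realistic values of $n$ and $M$.

\printendnotes

\appendix

\section{Proofs}\label{app:proofs}

A \textbf{sign function} on a vector space over $\QQ$ is a map $\sigma$ to $\{-1,0,1\}$ such that $\sigma(-f)=-\sigma(f)$, and $\sigma(f+g)=\max\{\sigma(f),\sigma(g)\}$ whenever $\sigma(f),\sigma(g)\geq0$. It is unchanged by positive rational scaling, its zeros form a subspace, and it is constant on the cosets of that subspace.

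Let $V_m\subset\QQ[x]^T$ consist of the vectors whose entries have degree at most $m-2$, let $V$ be the union of the $V_m$ over finite $m\leq M$, and let $\one_t$ be the unit vector of category $t$. A race of category $t$ in which $a$ and $b$ have heights $h$ and $h'$ contributes $(G_h-G_{h'})\one_t$ to the \textbf{margin} $f_{ab}\in V_m$ of a season. Since $\pm x^k\one_t$ is the margin of a single race for $0\leq k\leq m-2$, every element of $V_m$ with integer coefficients is a margin. A sign function on $V$ is \textbf{shift-invariant} if $\sigma(xf)=\sigma(f)$ whenever $f$ and $xf$ lie in $V$.

The first part of the following claim is the theorem of \citet{Smith73} and \citet{Young74} with categories added, and the proof is the usual symmetry argument. For related representations see \citet{Myerson95} and \citet{Pivato13}.

\begin{claim}\label{claim:margin}
A rule is neutral and consistent if and only if there are sign functions $\sigma_m$ on $V_m$ such that, in every season with $m$ athletes, $a$ is above, level with or below $b$ according as $\sigma_m(f_{ab})$ is $1$, $0$ or $-1$. Such a rule is invariant if and only if the $\sigma_m$ are restrictions of one shift-invariant sign function $\sigma$ on $V$. It is then faithful if and only if $\sigma(\one_t)=1$ for all $t$.
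\end{claim}

\begin{proof}
Sign functions define a neutral and consistent rule, because margins add over seasons and $f_{ab}+f_{bc}=f_{ac}$.

Conversely, take a neutral and consistent rule, and let $\Omega$ be the set of races on $C$. The season $U$ that contains each race once ties all athletes. Rank $z\in\QQ^\Omega$ as the season $kz+lU$, for any positive integers $k,l$ that make this a season. By consistency the choice does not matter, and the extended rule is neutral and consistent. So the comparison of $a$ with $b$ is a sign function on $\QQ^\Omega$. Let $H$ be its subspace of zeros.

If $\pi$ swaps two athletes other than $a$ and $b$, then $\pi$ maps $z-\pi z$ to its negative without changing the comparison of $a$ with $b$. Hence $z-\pi z\in H$. It follows that the class of a race modulo $H$ depends only on its category and the heights of $a$ and $b$; write it as $E_t(h,h')$. If $\pi$ swaps $a$ and $b$, then $z+\pi z$ is fixed by $\pi$ and so lies in $H$. If $\pi$ permutes $a,b,c$ cyclically, then $z+\pi z+\pi^2z$ is fixed by $\pi$, and by transitivity it ties these three athletes. Thus, for distinct heights,
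\[
E_t(h,h')+E_t(h',h)=0,\qquad E_t(h,h')+E_t(h',h'')+E_t(h'',h)=0.
\]
So $E_t(h,h')=\sum_{k=h'}^{h-1}E_t(k+1,k)$ for $h>h'$. The class of a season is therefore the image of its margin under the linear map $x^k\one_t\mapsto E_t(k+1,k)$. This defines $\sigma_m$, which by neutrality does not depend on $C$, $a$ or $b$.

A new unanimous winner changes no heights. A new unanimous loser multiplies every margin by $x$, as $G_{h+1}=1+xG_h$. So invariance says that $\sigma_{m+1}(f)=\sigma_m(f)=\sigma_{m+1}(xf)$ for all $f\in V_m$ and $2\leq m<M$. Finally, the margin of a better over a worse finisher in one race is a sum of terms $x^k\one_t$, which gives the statement on faithfulness.
\end{proof}

\iterated*

\begin{proof}
For a non-zero polynomial $g$, write $g\langle p\rangle$ for $g(p)$ if $0<p<\infty$, for the leading coefficient if $p=\infty$, and for the lowest non-zero coefficient if $p=0$. Generalised plurality and antiplurality rank by the signs of $f_{ab}\langle\infty\rangle$ and $f_{ab}\langle0\rangle$.

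\textbf{Step one:} Iterated geometric rules satisfy the axioms.

Let $q_0=1$, and as long as $p_r$ is positive and algebraic let $q_r$ be $q_{r-1}$ times the minimal polynomial of $p_r$. For $0<p_r<\infty$, the multiplicity of $p_r$ as a root of $q_{r-1}$ is $k_r$; let $\delta_r=\pm1$ be the sign of $q_{r-1}^{(k_r)}(p_r)$. For $p_r\in\{0,\infty\}$, let $\delta_r$ be the sign of $q_{r-1}\langle p_r\rangle$. In either case round $r$ gives a non-zero margin $f=q_{r-1}g$ the sign
\begin{equation}\label{eq:round}
\varepsilon_r\delta_r\sgn g\langle p_r\rangle.
\end{equation}
By induction, $f$ is tied in the first $r$ rounds exactly when $q_r$ divides $f$, and no non-zero $f$ remains tied after a round whose parameter is $0$, $\infty$ or transcendental. Neither divisibility by $q_r$ nor the sign \eqref{eq:round} is affected by multiplication by $x$. The constant $1$ is positive since $\varepsilon_1=1$. Now apply Claim~\ref{claim:margin}.

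\textbf{Step two:} There are no other rules.

Let $\sigma$ be shift-invariant with $\sigma(1)=1$. Suppose we have found $r-1$ pairs, with positive algebraic parameters, that give the correct sign to every $f\in V$ not divisible by $q=q_{r-1}$. If $q\notin V$ or $\sigma(q)=0$, then $\sigma$ vanishes on all multiples of $q$ in $V$, and we end the list.

Otherwise put $\tau(g)=\sigma(q)\sigma(qg)$ for $qg\in V$. This sign function is shift-invariant and $\tau(1)=1$. If it is defined only on constants, take $p_r=1$. If not, take
\[
p_r=\sup\{\rho\in\QQ:\rho\geq0,\ \tau(x-\rho)=1\}.
\]
Write $g\succ g'$ for $\tau(g-g')=1$. By shift-invariance, $x^{k+1}\succ\rho x^k$ for rational $0\leq\rho<p_r$, and $\rho'x^k\succ x^{k+1}$ for rational $\rho'>p_r$, whenever $\tau(x^{k+1})$ is defined. If $p_r=\infty$, each monomial thus exceeds all multiples of lower monomials, and if $p_r=0$ it exceeds all multiples of higher ones. If $0<p_r<\infty$, then ${\rho'}^k\succ x^k\succ\rho^k$ for $k\geq1$. Taking $\rho,\rho'$ close to $p_r$ and bounding $g$ term by term, we see that $g(p_r)>0$ implies $g\succ0$. In every case
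\[
\tau(g)=\sgn g\langle p_r\rangle\quad\text{whenever }g\langle p_r\rangle\neq0.
\]
Put $\varepsilon_r=\sigma(q)\delta_r$, so that \eqref{eq:round} agrees with $\sigma$ whenever it is non-zero. Note that $\varepsilon_1=1$. If $p_r$ is positive and algebraic we continue, and otherwise we end the list. Since $\deg q_r\geq r$, every $f\in V$ receives its correct sign after finitely many rounds.

If $M=\infty$, then \eqref{eq:round} shows that each choice we made, including the choice of where to end the list, was forced.
\end{proof}

The next claim is the key to Theorems~\ref{thm:compound} and~\ref{thm:calendar}. Its first step is a one-variable form of the local-global principle of \citet{EMT03}, proved by their method of gluing local solutions \citep[see also][]{Dong23}. We use two classical facts. By Gordan's theorem, over any ordered field $K$ a subspace of $K^s$ either contains a vector with all entries positive or is orthogonal to a non-zero non-negative vector. By P\'olya's theorem, if a real polynomial is positive on $[0,\infty)$, then its product with $(1+x)^k$ has non-negative coefficients for all large $k$ \citep[section~2.24]{HLP52}.

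Observe that a stage $(p,k,w)$ gives a margin $f$ the sign of the first non-zero number among $u(p),u'(p),\dots,u^{(k)}(p)$, where $u=w\cdot f=\sum_tw_tf_t$.

\begin{claim}\label{claim:alternative}
Let $F=F_+\cup F_0$ be a finite subset of $\QQ[x]^T$ with $F_0=-F_0$. Suppose there is no relation
\begin{equation}\label{eq:relation}
\sum_{f\in F}c_ff=0
\end{equation}
in which the $c_f$ are polynomials with non-negative rational coefficients and $c_f\neq0$ for some $f\in F_+$. Then some compound geometric rule gives sign $1$ to all of $F_+$ and sign $0$ to all of $F_0$.
\end{claim}

\begin{proof}
There is no such relation with real coefficients either, since the coefficients of a relation solve a finite system of rational linear equations and inequalities. Let $F'\subset F$ contain $F_0$ and at least one element of $F_+$. The module
\[
Z=\Big\{c\in\RR[x]^{F'}:\sum_{f\in F'}c_ff=0\Big\}
\]
has finitely many generators $z_1,\dots,z_s$.

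\textbf{Step one:} There are $0<p<\infty$ and a non-zero $y\in\RR_{\geq0}^{F'}$ with $y\cdot c(p)=0$ for all $c\in Z$.

Suppose not. Call a vector positive if all its entries are. By Gordan's theorem, for each $p>0$ some real combination of the $z_i(p)$ is positive.

Order the field $\RR(x)$ by the sign at large $x$. No non-zero non-negative vector over this field is orthogonal to all the $z_i$, since we could substitute a large $p$ into it. Applying Gordan's theorem and clearing denominators, we obtain $c^\infty\in Z$ that is positive for all large $x$. In the same way we obtain $c^0\in Z$ that is positive for all small $x>0$. Choose $\alpha,\beta>0$ with $2\alpha<\beta/2$ so that $c^0$ is positive on $(0,2\alpha]$ and $c^\infty$ is positive on $[\beta/2,\infty)$.

On $I=[\alpha/2,2\beta]$, a partition of unity gives continuous functions $\lambda_i$ such that $\sum_i\lambda_iz_i$ is positive. Approximating them uniformly by polynomials, we obtain $c^1\in Z$ that is positive on $I$. We claim that, for large $N$,
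\[
c=(\alpha/x)^Nc^0+c^1+(x/\beta)^Nc^\infty
\]
is positive on $(0,\infty)$. On $I$ the entries of $c^1$ are bounded away from zero, and at each point each of the other two terms is either positive or uniformly $O(2^{-N})$. For $x\geq2\beta$ the entries of $c^\infty$ are bounded away from zero, while the first two terms are $O((x/\beta)^D)$ with $D$ and the constant independent of $N$; so the third term dominates. For $x\leq\alpha/2$ the entries of $c^0$ are at least a positive constant times a fixed power of $x/\alpha$, while the last two terms are bounded; so the first term dominates.

Now $x^Nc\in Z$, and each of its entries is a power of $x$ times a polynomial that is positive on $[0,\infty)$. By P\'olya's theorem, multiplying by a high power of $1+x$ gives a relation \eqref{eq:relation}, a contradiction.

\textbf{Step two:} Some stage gives each $f\in F'$ the sign of $y_f$.

Let $W$ be the $\RR[x]$-module spanned by $F'$. By step one, $\varphi(\sum_fc_ff)=y\cdot c(p)$ is a well-defined additive map $W\to\RR$, with $\varphi(uf)=u(p)\varphi(f)$ for $u\in\RR[x]$. As a submodule of $\RR[x]^T$, the module $W$ has a basis $b_1,\dots,b_l$, and this basis is linearly independent over $\RR(x)$. Choose $\rho\in\RR(x)^T$ with $\rho\cdot b_i=\varphi(b_i)$ for all $i$. Then for every $f\in W$, the product $\rho\cdot f$ is a polynomial with value $\varphi(f)$ at $p$.

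Let $B$ be a common denominator of the entries of $\rho$, let $k$ be its order of vanishing at $p$, and choose its sign so that $B^{(k)}(p)>0$. Put $w=B\rho$. For $f\in F'$, the derivatives of $w\cdot f=B\,(\rho\cdot f)$ at $p$ vanish below order $k$, and the $k$th is $B^{(k)}(p)y_f$. So $(p,k,w)$ is the required stage.

\textbf{Step three:} Iteration.

We have $y_f=0$ for $f\in F_0$, since $y_f+y_{-f}=0$. So the stage makes at least one element of $F_+$ positive, and ties all the elements of $F'$ that it does not make positive. Start with $F'=F$, and repeat with the elements still tied until none of $F_+$ remains.
\end{proof}

\compound*

\begin{proof}
Replacing $u$ by $xu$ multiplies the first non-zero number among $u(p),\dots,u^{(k)}(p)$ by $p$, and if they are all zero they remain so. Hence compound geometric rules are neutral, consistent and invariant. A violation of one of these properties, or of faithfulness, involves finitely many seasons, so all four pass to limits.

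Conversely, let a neutral, consistent and invariant rule have sign function $\sigma$, and take a finite set of seasons. Let $F_+$ and $F_0$ be the margins in these seasons that have sign $1$ and $0$. By Claim~\ref{claim:alternative} it is enough to exclude a relation \eqref{eq:relation}.

Collecting powers of $x$ in the coefficients, write such a relation as $\sum_{k=0}^Kx^ku_k=0$, where $u_k\in V$, every $\sigma(u_k)\geq0$, and some $\sigma(u_k)=1$. When $M$ is finite, the terms $x^ku_k$ may lie outside $V$, so we pass to the sums $v_k=\sum_{l\geq k}x^{l-k}u_l$. We have
\[
v_0=v_{K+1}=0,\qquad xv_{k+1}=v_k-u_k.
\]
Induction upwards from $k=0$ shows that $xv_{k+1}$ and $v_{k+1}$ lie in $V$. Induction downwards from $k=K$ then gives $\sigma(v_k)=\max\{\sigma(u_k),\sigma(v_{k+1})\}\geq0$. Thus $\sigma(v_0)=1$, which is absurd.

If the rule is faithful, add to the finite set one two-athlete, one-race season from each category. The compound rule we obtain is then faithful too, by Claim~\ref{claim:margin}.
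\end{proof}

\weighted*

\begin{proof}
These rules clearly satisfy the axioms. Conversely, by the Archimedean property, $\sigma$ orders the quotient of $V$ by its zeros as an Archimedean group. By H\"older's theorem this group embeds in the ordered reals, so $\sigma=\sgn L$ for a $\QQ$-linear map $L:V\to\RR$. Put $w_t=L(\one_t)>0$. For $M=2$ we are done. Otherwise $L(f)$ and $L(xf)$ have the same sign on the subspace where both are defined. Applying this to $f-\rho\one_t$ for all rational $\rho$ gives $L(xf)=pL(f)$, where $p=L(x\one_t)/w_t>0$ for any fixed $t$. Hence $L(x^k\one_t)=w_tp^k$ for every $t$.
\end{proof}

\calendar*

\begin{proof}
The ``if'' part follows from Theorem~\ref{thm:compound}. For the converse, take a finite set of seasons with the given calendar, each with at most $m_0$ athletes, and form $F_+$ and $F_0$ as before. Suppose there is a relation \eqref{eq:relation} in which all $c_f$ have degree at most $K$. Put $m=m_0+K$, which is allowed since $M=\infty$.

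For $f\in F$ and $k\leq K$, take a season with margin $f$, add $k$ unanimous losers, and then add unanimous winners until there are $m$ athletes. The calendar is unchanged and the margin becomes $x^kf$. So $\sigma_m(x^kf)$ is $1$ for $f\in F_+$ and $0$ for $f\in F_0$. The left side of \eqref{eq:relation} therefore has sign $1$ under $\sigma_m$, a contradiction. By Claim~\ref{claim:alternative}, a compound geometric rule agrees with our rule on the finite set.

Enumerate the seasons with the given calendar, and for each $i$ choose a compound geometric rule that is correct on the first $i$ of them. There are countably many seasons of all calendars, each with finitely many possible rankings. So a diagonal subsequence of these rules is eventually constant on every season, and its limit is the required rule.
\end{proof}

\exactrange*

\begin{proof}
If $M=\infty$, then by Theorems~\ref{thm:calendar} and~\ref{thm:compound} the rule agrees on $n$-race seasons with a neutral, consistent and invariant rule. The latter ranks $n$ copies of a race in the order of that race, so it is faithful, and Theorem~\ref{thm:iterated} applies.

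From now on $M$ is finite and $d=M-1$. Identify a margin $\sum_{j=1}^dc_jx^{d-j}$ with the vector $c=(c_1,\dots,c_d)$. Under scores $s_1,\dots,s_M$ the difference in points is $c\cdot g$, where $g_j=s_j-s_{j+1}$. Geometric scores have $g_j=p^{d-j}$. Put
\[
\|c\|=\frac12\sum_{j=1}^{d+1}|c_j-c_{j-1}|,\qquad c_0=c_{d+1}=0.
\]
With three or more athletes, a non-zero integer vector $c$ is the margin of an $n$-race season if and only if $\|c\|\leq n$. Indeed, $c_j-c_{j-1}$ is the number of $j$th places of $a$ minus that of $b$, which gives necessity. Pairing the surplus places of $a$ with those of $b$ realises $c$ in $\|c\|$ races. A race in which they have positions $(i,j)$ can be replaced by two with positions $(i,k)$ and $(k,j)$, which adds one race.

\textbf{Part one:} The remaining listed pairs are rigid.

There are finitely many $n$-race seasons, so by adding up the rounds with rapidly decreasing weights we may assume that the rule is an ordinary scoring rule. It suffices to match it with a geometric rule on $M$ athletes, since smaller seasons can be padded with unanimous winners. Applying independence repeatedly to $n$ copies of one race shows that all $g_j>0$. This settles $n=1$, where any $p$ will do, and $M\leq3$, where any positive gaps are geometric up to scale.

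Let $M\geq4$ and $n\geq2$. Padding a season on $M-1$ athletes with a loser or with a winner gives
\begin{equation}\label{eq:shift}
\sgn\sum_{j<d}c_jg_j=\sgn\sum_{j<d}c_jg_{j+1}\qquad\text{whenever }\|(c_1,\dots,c_{d-1})\|\leq n.
\end{equation}
In particular all the differences $g_j-g_{j+1}$ have the same sign. If it is zero, the rule is Borda. Reversing all races and the final ranking reverses $g$ and replaces $p$ by $1/p$, so we may assume $g_1>\dots>g_d>0$.

We shall give linear forms $u_1,\dots,u_k$ with three properties. For decreasing positive gaps satisfying \eqref{eq:shift}, their signs determine the signs of all $n$-race margins, and $u_{i+1}\geq0$ implies $u_i>0$. On geometric gaps, each $u_i$ is negative at $p=1$ and has exactly one positive root, where it changes sign. It follows that these roots exceed $1$ and strictly increase with $i$. The signs of $u_1(g),\dots,u_k(g)$ consist of some pluses, at most one zero, and some minuses, in this order, and so they are matched by some $p>1$. In both cases below the third property follows from Descartes' rule of signs.

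\textit{Case one: $n=2$ and $4\leq M\leq6$.} A two-race margin with entries of both signs compares the sums of the gaps over two disjoint intervals of indices. If the earlier interval is at least as long as the later one, it has the larger sum. Otherwise, by \eqref{eq:shift}, we may assume that it starts at $1$. For $M=6$ this leaves
\begin{gather*}
u_1=g_1+g_2-g_3-g_4-g_5,\qquad u_2=g_1-g_4-g_5,\qquad u_3=g_1-g_3-g_4,\\
u_4=g_1-g_3-g_4-g_5,\qquad u_5=g_1-g_2-g_3,\qquad u_6=u_5-g_4,\qquad u_7=u_6-g_5.
\end{gather*}
We have $u_1>u_2>u_3>u_4$ and $u_5>u_6>u_7$. If $u_5\geq0$, then $g_2\geq g_3+g_4$ by \eqref{eq:shift}, so $u_4-u_5=g_2-g_4-g_5>0$. For $M=5$ the list is $u_3>u_5>u_6$, and for $M=4$ it is $u_5$ alone.

\textit{Case two: $n=3$ and $M=4$.} Let the first non-zero entry of $c$ be positive. If no partial sum of $c$ is negative, then $c\cdot g>0$ by summation by parts. The other vectors with $\|c\|\leq3$ are
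\[
(1,0,-2),\quad(1,-1,-1),\quad(1,-2,0),\quad(1,-2,-1),\quad(1,-2,-2),
\]
together with $(0,1,-2)$ and $(1,-1,-2)$. By \eqref{eq:shift}, $(0,1,-2)$ has the same sign as $(1,-2,0)$, and hence so does their sum $(1,-1,-2)$. The five displayed forms are strictly decreasing, as required.

\textbf{Part two:} No other pair is rigid.

In each case we choose positive gaps $g_1,\dots,g_d$, and use the last $m-1$ of them when there are $m$ athletes. The score then depends only on the height, so independence of unanimous winners is automatic. Independence of unanimous losers on $n$-race seasons follows from \eqref{eq:shift}. We check \eqref{eq:shift}, and then suppose for contradiction that the rule agrees with an iterated geometric rule whose first parameter is $p\in[0,\infty]$.

\textit{Case one: $n\geq4$ and $M\geq4$, or $n=3$ and $M\geq5$.} Let $\rho_m$ be the maximum of $f(1/2)/f(1)$ over the margins $f$ of $n$-race seasons on $m$ athletes with $f(1)>0$. The margin $2-x$ shows that $\rho_{M-1}\geq3/2$. In a season attaining $\rho_{M-1}$ there is a race in which $a$ is behind $b$, for otherwise the ratio would be at most $1$. Add an athlete who is last in that race and first in all the others. This multiplies the negative contribution of that race by $x$, so it preserves $f(1)$ and increases $f(1/2)$. Hence $\rho_M>\rho_{M-1}$.

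Choose $\lambda$ with $1/\rho_M<\lambda<1/\rho_{M-1}$, and put $g_j=1-\lambda2^{j-d}>0$. The difference in points is
\[
L(f)=f(1)-\lambda f(1/2).
\]
Let $f$ be an $n$-race margin on $M-1$ athletes. If $f(1)\neq0$, then $L(f)$ and $L(xf)=f(1)-\lambda f(1/2)/2$ both have the sign of $f(1)$, by the choice of $\lambda$. If $f(1)=0$, both have the sign of $-f(1/2)$. This proves \eqref{eq:shift}.

The polynomial $(x-1)^2$ is a margin when $n\geq4$ and $M\geq4$, and $(x-1)^2(x+1)$ is a margin when $n=3$ and $M\geq5$. Both are negative under $L$, but positive in the first round unless $p=1$. So $p=1$. However, a margin attaining $\rho_M$ has $f(1)>0>L(f)$, a contradiction.

\textit{Case two: $n=2$ and $M=7$.} Take $g=(20,19,15,12,11,10)$, and compare two disjoint intervals. If the earlier one is at least as long, it has the larger sum. A single gap is smaller than any two, since $20<11+10$. The only other comparison that can be shifted is between two gaps and the next three, and here $39>38$ and $34>33$. So \eqref{eq:shift} holds.

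The rule makes $x^5-x-1$ negative and $x^4+x^3-x^2-x-1$ positive. Each of these polynomials has one positive root, and at $1.17$ the first is positive and the second negative. So we need both $p<1.17$ and $p>1.17$.

\textit{Case three: $n=2$ and $M\geq8$.} Take $g_1=5/3$, $g_d=1/3$, and $g_2>\dots>g_{d-1}$ all very close to $1$. Compare two disjoint intervals that do not involve both $g_1$ and $g_d$. The longer has the larger sum, and if the lengths are equal the earlier does. So \eqref{eq:shift} holds.

We have $g_1>g_{d-1}+g_d$ and $g_2+g_3<g_{d-2}+g_{d-1}+g_d$. These force $1<p<\infty$ and
\[
p^{d-1}\geq p+1,\qquad p^{d-3}(p+1)\leq p^2+p+1.
\]
Together they give $(p+1)^2\leq p^2(p^2+p+1)$, that is $p^4+p^3\geq2p+1$, whence $p>1.15$. But $d\geq7$, so the second inequality gives $p^5+p^4\leq p^2+p+1$, whence $p<1.15$.
\end{proof}

For the next proof we need the theorem of \citet{GS03}, in the following special case. Let $C$ and $\Omega$ be finite sets with $|C|\geq2$, and let a weak order on $C$ be assigned to each multiset of elements of $\Omega$. Suppose the assignment is consistent and Archimedean, and every strict order on $C$ is assigned to some multiset. Then there is $v:C\times\Omega\to\RR$ such that each multiset $P$ ranks the elements $a\in C$ by $\sum_{\omega\in P}v(a,\omega)$. Moreover, $v$ is unique up to multiplication by a positive constant and addition of a function of $\omega$.

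\personal*

\begin{proof}
A personalised geometric rule is consistent, Archimedean and faithful. Adding a unanimous winner $c$ to a set $S$ multiplies all existing gaps by $\prod_{b\in S}\theta(c,b)$. Adding a unanimous loser $c$ multiplies them by $p_c\prod_{b\in S}\theta(b,c)$. These factors are the same in every race, so the rule is invariant. We now prove the converse. Throughout, $S$ is a finite set of at least two athletes, and $S+c$ denotes $S\cup\{c\}$ for $c\notin S$.

\textbf{Step one:} The factors.

Let the empty season tie all athletes. By faithfulness the theorem of Gilboa and Schmeidler applies to the races on each $S$; fix a representation $v_S$. The gaps $v_S(a_j,\omega)-v_S(a_{j+1},\omega)$ between successive finishers are positive. By invariance, the restriction of $v_{S+c}$ to the athletes in $S$ and the races won by $c$ also represents the rule on $S$. By uniqueness, putting $c$ at the top multiplies all gaps of all races on $S$ by a common factor $\exp\ell_c(S)$. Likewise, putting $c$ at the bottom multiplies them by a common factor $\exp u_c(S)$.

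Write $\Delta_d\phi(S)=\phi(S+d)-\phi(S)$. We can put $c$ at the top and $d$ at the bottom in either order, so $\ell_c(S)+u_d(S+c)=u_d(S)+\ell_c(S+d)$. That is,
\begin{equation}\label{eq:commute}
\Delta_d\ell_c=\Delta_cu_d.
\end{equation}

\textbf{Step two:} Solving \eqref{eq:commute}.

For distinct $c,d,e\notin S$, the quantity $\Delta_e\Delta_d\ell_c(S)$ is symmetric in $d$ and $e$. By \eqref{eq:commute} it equals $\Delta_e\Delta_cu_d(S)$, which is symmetric in $c$ and $e$. So it is symmetric in all three, and
\[
\kappa(c,d)=\tfrac12\big(\Delta_d\ell_c(S)-\Delta_c\ell_d(S)\big)
\]
does not change when an athlete is added to $S$. Any two sets avoiding $c$ and $d$ lie in a common such set, so $\kappa(c,d)$ does not depend on $S$. If $M\leq3$, put $\kappa=0$. Define
\[
\ell'_c(S)=\ell_c(S)-\sum_{b\in S}\kappa(c,b),\qquad u'_c(S)=u_c(S)-\sum_{b\in S}\kappa(b,c).
\]
By the definition of $\kappa$ and by \eqref{eq:commute},
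\[
\Delta_c\ell'_d=\Delta_d\ell'_c=\Delta_cu'_d.
\]
Hence $u'_d(S)-\ell'_d(S)$ does not depend on $S$; call it $\log p_d$.

The first equality says that the sum of the $\ell'$ along a path from $S$ to a larger set $S'$, adding one athlete at a time, does not depend on the order of the additions. Call this sum $J(S,S')$. Fix $S_0$, and put $\gamma(S)=J(S_0,S')-J(S,S')$ for any finite $S'\supset S\cup S_0$. The choice of $S'$ does not matter, and $\ell'_c(S)=\gamma(S+c)-\gamma(S)$.

\textbf{Step three:} The formula.

Replace each $v_S$ by $e^{-\gamma(S)}v_S$, and put $\theta=e^\kappa$. Now putting $c$ at the top multiplies the gaps by $\prod_{b\in S}\theta(c,b)$, and putting $c$ at the bottom multiplies them by $p_c\prod_{b\in S}\theta(b,c)$. Define $w_t(a,b)$ so that the gap in the two-athlete race $ab$ of category $t$ is $w_t(a,b)\theta(a,b)$. Every race is built from the pair $a_j,a_{j+1}$ by adding athletes at the top and at the bottom, and multiplying the factors gives \eqref{eq:personal}.
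\end{proof}

\wild*

\begin{proof}
Choose real numbers $\kappa(y,z)=-\kappa(z,y)$, one for each unordered pair of athletes, with $\kappa(a,b)=-\kappa(c,d)$ and with no other linear dependence over $\QQ$. Give the finishing order $a_1,\dots,a_m$ the priority $\sum_{i<k}\kappa(a_i,a_k)$.

Two different orders on the same athletes have equal priority only if they disagree on exactly the pairs $\{a,b\}$ and $\{c,d\}$, with one of them placing $a$ above $b$ and $c$ above $d$. Each of these pairs must then be adjacent, since an athlete placed between its members would cause another disagreement. So the two orders are
\[
YabXcdZ\text{ and }YbaXdcZ,\qquad\text{or}\qquad YcdXabZ\text{ and }YdcXbaZ,
\]
for some lists $Y,X,Z$. In particular, each order is tied with at most one other. Break the tie in favour of the order that places $\chi(X)$ above the other member of $\{a,b\}$.

This totally orders the races on each set of athletes. A new athlete placed first in all races, or last in all races, adds the same amount to every priority and does not change any list $X$. So the total order is preserved.

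Rank each season by its race of highest priority. This rule is faithful and invariant. It is consistent because its rankings are strict, and the ranking of $P+Q$ is that of $P$ or that of $Q$. In $P_X$ it ranks $\chi(X)$ first.
\end{proof}

\end{document}
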